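\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,microtype,amsmath,amssymb,amsthm,mathtools}
\usepackage[a4paper,margin=24mm]{geometry}
\usepackage[hidelinks]{hyperref}
\newcommand{\R}{\mathbb R}\newcommand{\C}{\mathbb C}\newcommand{\Z}{\mathbb Z}
\newcommand{\dd}{\mathrm d}
\newcommand{\sgn}{\operatorname{sgn}}\newcommand{\supp}{\operatorname{supp}}
\newcommand{\arcosh}{\operatorname{arcosh}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\norm}[1]{\left\|#1\right\|}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\ipo}[2]{\langle #1,#2\rangle_O}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Polynomial majorants of sparse Fourier sums]{Polynomial majorants of
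sparse Fourier sums: colliding frequencies and the exact extrapolation constant}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 41A17, 42A05; Secondary 11N30, 41A44}
\keywords{Exponential sum, extrapolation, Tur\'an's lemma, power sum,
frequency collision, Legendre polynomial}

\begin{document}

\begin{abstract}
We determine how large a sum of $N$ exponentials with arbitrary real
frequencies can be outside an interval on which its $L^2$ norm is given.
Every such sum is dominated, at all exterior points simultaneously, by one
polynomial of degree less than $N$ whose norm on the interval is no larger.
The best extrapolation constant is therefore the diagonal Legendre kernel,
for every $N$ and every exterior point, and it is approached as all
frequencies collide. This answers a question of Zhang. The same holds for
finitely many equally spaced samples, and gives the exact mean-square form
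of Tur\'an's first main theorem on the unit circle for every range of
indices. The proof admits collisions into the family of configurations and
multiplies an extremal residual by the coordinate. This removes one
frequency and permits an induction with no loss in the constant.
\end{abstract}
\maketitle

\section{Introduction}
Let $\mathcal T_N$ be the set of sums
\[
 g(x)=\sum_{j=1}^Nc_je^{i\lambda_jx},\qquad c_j\in\C,\quad\lambda_j\in\R .
\]
The frequencies need be neither separated nor bounded. For $x\ge1$ put
\[
 \mathcal K_N(x)=\sup_{0\ne g\in\mathcal T_N}
          \frac{|g(x)|^2}{\int_{-1}^1|g(y)|^2\,\dd y}.
\]
As the frequencies collide, these sums approach every polynomial of degree
less than $N$. Hence $\mathcal K_N(x)$ is at least the corresponding
supremum for polynomials. Zhang \cite[Section~1.2.4]{Zhang} asked whether
the two are equal, that is, whether
\begin{equation}\label{eq:question}
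 \mathcal K_N(x)=\sum_{n=0}^{N-1}\frac{2n+1}2\,P_n(x)^2,\qquad x\ge1,
\end{equation}
where $P_n$ is the Legendre polynomial with $P_n(1)=1$. We prove
\eqref{eq:question} for all $N$ and $x$, as a consequence of a stronger
majorization theorem.

\paragraph{Growth outside the window.}
Bounds independent of the frequencies go back to Tur\'an's first main
theorem on power sums \cite{Turan}; see also \cite[Chapter~5]{Mont}.
When the number of samples equals the number of terms, its best constant
in the maximum norm was found by Makai \cite{Makai} and de Bruijn
\cite{dB}. Nazarov \cite{Naz} extended the continuous form of the theorem
to measurable sets. These results lose a factor exponential in $N$ even
at points close to the window.

At the endpoint $x=1$, a bound of Hal\'asz was improved by K\'os \cite{Kos}
to $\mathcal K_N(1)\le2N^2$, and by Denisov to
$\mathcal K_N(1)\le\pi^2N^2/8$; see Erd\'elyi \cite{Erd}, where the value
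$N^2/2$ is conjectured. Beyond the endpoint, Chen and Price \cite{CP}
obtained a bound adapted to small $x-1$. Zhang \cite[Theorem~1.1]{Zhang}
then found the exponent up to a constant factor. He also proved that
collision is extremal when the window is replaced by a half-line with an
exponential weight \cite[Section~1.2.4]{Zhang}. For sums with real
exponents, comparison with polynomials follows from Descartes' rule of
signs \cite[Lemmas~12.8 and 12.9]{Erd}. That rule is not available for
oscillating exponentials.

\paragraph{Colliding sites.}
Tokmagambetov \cite{Tok} studies which point interactions of the planar
biharmonic operator can be reached by a given number of colliding scalar
sites. We take one device from that paper, with frequencies in the role of
sites. It replaces the individual sources by divided differences,
whose Gram matrix stays nondegenerate through a collision. Here it makes
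the extremal problem compact. Both papers also use multiplication by the
coordinate, which differentiates the Fourier transform and so relates the
order of a collision to the number of sites. In \cite{Tok} it gives a site
count through derivative closure, in the spirit of de Boor and Ron
\cite{dBR}. Here we apply it to the residual of an extremal sum, and
obtain a sum with one site fewer. No theorem of \cite{Tok} is used.

Two further ingredients have precedents. Stationarity in the frequencies
makes the residual orthogonal to one more function at each site. This is
the analogue of the Meier--Luenberger conditions in rational
approximation \cite{ML}. A Volterra operator attached to a single
frequency is the basic tool of Zhang's elimination argument \cite{Zhang}.
We use the sum of $N$ such operators on the exterior of the window.

\paragraph{Main results.}
\begin{enumerate}
\item Theorem~\ref{thm:interval} associates with every $g\in\mathcal T_N$
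a real polynomial $p$ of degree less than $N$ such that
\[
 \int_{-1}^1p^2\le\int_{-1}^1|g|^2,\qquad
 |g(\pm x)|\le p(x)\quad\hbox{for all }x\ge1 .
\]
\item Corollary~\ref{cor:exact} proves \eqref{eq:question}. It also shows
that sums and polynomials have the same best constant for every weighted
$L^q$ norm on $[1,\infty)$, and for every symmetric weighted $L^2$ norm
outside $(-1,1)$. Table~\ref{tab:bounds} compares the pointwise bounds.
\item Theorem~\ref{thm:lattice} gives the majorant for a window of any
number $M\ge N$ of equally spaced samples. Corollary~\ref{cor:power}
deduces the exact mean-square inequality for power sums on the unit
circle, with arbitrary gap and range.
\end{enumerate}

\begin{table}[!ht]
\caption{Bounds for $\mathcal K_N(x)^{1/2}$. The constant $C$ is absolute.
The last row is an equality.}
\label{tab:bounds}
\centering\small
\renewcommand{\arraystretch}{1.35}
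\begin{tabular}{@{}lll@{}}
\hline
Source & Range & Bound\\
\hline
Denisov, see \cite{Erd} & $x=1$ & $\pi N/(2\sqrt2)$\\
Chen and Price \cite{CP} & $1\le x\le2$
   & $N^{C}\exp\bigl(C(x-1)N^2\log N\bigr)$, $N\ge2$\\
Zhang \cite{Zhang} & $x\ge1$ & $CN\exp(4N\arcosh x)$\\
Corollary~\ref{cor:exact} & $x\ge1$
   & $\bigl(\sum_{n<N}(n+\frac12)P_n(x)^2\bigr)^{1/2}$\\
\hline
\end{tabular}
\end{table}

\paragraph{Scope and organization.}
The frequencies are real and the norm on the window is the unweighted
$L^2$ norm. We assert nothing about damped exponentials, or about the exact
constant when the window carries the maximum norm. The argument takes place
on a lattice, where it is finite dimensional.
Section~\ref{sec:sites} sets up the family of colliding sites.
Section~\ref{sec:lowering} proves the lowering identity, and
Section~\ref{sec:extremal} applies it to an extremal configuration.
Section~\ref{sec:majorants} constructs the majorants and passes to the
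interval.

\section{Colliding sites on a lattice}\label{sec:sites}

\subsection{Model and normalization}
Fix an integer $M\ge1$ and a real number $T\ge(M+1)/2$. Put
\[
 \Lambda=\Z+\tfrac{M-1}2,\qquad
 I=\{t\in\Lambda:|t|<M/2\},\qquad
 O=\{t\in\Lambda:M/2<t\le T\}.
\]
The window $I$ is symmetric and has $M$ points. The exterior set $O$ is
finite and nonempty, and its points are positive. For complex sequences on
$\Lambda$ write
\[
 \ip fg=\frac12\sum_{t\in I}\overline{f(t)}g(t),\qquad
 \ipo fg=\sum_{t\in O}\overline{f(t)}g(t),\qquad
 (f,g)=\sum_{t\in\Lambda}\overline{f(t)}g(t),
\]
and $\norm f^2=\ip ff$. The last pairing is used only when $f$ has finite
support. For vectors and matrices indexed by $O$, absolute values and
inequalities are understood entrywise. A matrix indexed by $O$ acts on a
sequence through its restriction to $O$.

A \emph{configuration} is a tuple $X=(\xi_1,\dots,\xi_N)\in\R^N$ with
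$0\le N\le M$. Entries congruent modulo $2\pi$ are copies of the same
\emph{site}. We give all copies the same representative $\xi$, and denote
their number by $r(\xi)$. Let
\[
 \nabla_\xi f(t)=f(t+1)-e^{i\xi}f(t),\qquad
 W_X=\ker\bigl(\nabla_{\xi_1}\cdots\nabla_{\xi_N}\bigr),
\]
so that $W_X=\{0\}$ when $N=0$. The space $W_X$ has the basis
\begin{equation}\label{eq:basis}
 (it)^ae^{i\xi t},\qquad \xi\hbox{ a site},\quad0\le a<r(\xi).
\end{equation}
An element of $W_X$ is determined by $N$ consecutive values. Hence
$\norm\cdot$ is a norm on $W_X$.

The coefficient of $(it)^{r(\xi)-1}e^{i\xi t}$ in $f\in W_X$ is its
\emph{top coefficient} at $\xi$. If it vanishes, then $f\in W_{X'}$, where
$X'$ is obtained by deleting one copy of $\xi$. Let $W_X^+$ be the span of
the sequences \eqref{eq:basis} with $0\le a\le r(\xi)$. Multiplication by
$t$ maps $W_X$ into $W_X^+$.

\subsection{Compactness and the real form}

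\begin{lemma}[Compactness across collisions]\label{lem:compact}
Fix $1\le N\le M$. The set of all sequences $f$ which have $\norm f=1$ and
belong to $W_X$ for some $X\in\R^N$ is sequentially compact for pointwise
convergence on $\Lambda$.
\end{lemma}
\begin{proof}
Put $\zeta_j=e^{i\xi_j}$ and $t_0=\min I$. For $1\le r\le N$ let
$\chi_r(t)$ be the divided difference of $\zeta\mapsto\zeta^{t-t_0}$ at
$\zeta_1,\dots,\zeta_r$, with the usual convention at repeated nodes.
Then $\chi_r\in W_X$, and each value $\chi_r(t)$ is continuous in
$(\zeta_1,\dots,\zeta_N)$ on the whole torus. Moreover
$\chi_r(t_0+a)=0$ for $0\le a<r-1$, and $\chi_r(t_0+r-1)=1$.
Thus the $\chi_r$ form a basis of $W_X$, and their Gram matrix on $I$ is
continuous and positive definite on the torus. The coefficients of a unit
vector in this basis are therefore bounded uniformly in $X$. Pass to a
subsequence on which both the nodes and the coefficients converge.
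\end{proof}

Define $Jf(t)=\overline{f(-t)}$ and $W_X^J=\{f\in W_X:Jf=f\}$. The
conjugation $J$ fixes each sequence in \eqref{eq:basis}, so $W_X^J$ is
their real span. In particular the top coefficients are real on $W_X^J$.
The product $\ip fg$ is real whenever $Jf=f$ and $Jg=g$.

\begin{lemma}[Splitting into real parts]\label{lem:split}
Let $N\ge1$ and $f\in W_X$, and let $X'$ be obtained from $X$ by deleting
one entry. There are $f_1\in W_X^J$ and $f_2\in W_{X'}^J$ such that, for all
$t\in\Lambda$,
\[
 |f(\pm t)|\le|f_1(t)|+|f_2(t)|,\qquad
 |f(t)|^2+|f(-t)|^2=2|f_1(t)|^2+2|f_2(t)|^2 .
\]
In particular $\norm f^2=\norm{f_1}^2+\norm{f_2}^2$.
\end{lemma}
\begin{proof}
Multiply $f$ by a unimodular constant so that its top coefficient at the
deleted site is real. Taking real and imaginary parts of the coefficients
gives $f=f_1+if_2$, with $f_1,f_2$ in the stated spaces. Then
$|f(\pm t)|=|f_1(t)\pm if_2(t)|$. The triangle inequality and the
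parallelogram law finish the proof.
\end{proof}

\subsection{The polynomial kernels}
Let $q_0,\dots,q_{M-1}$ be the real orthonormal polynomials for
$\ip\cdot\cdot$, with positive leading coefficients. The polynomial $q_n$
has the parity of $n$. Its zeros lie in the convex hull of $I$
\cite[Theorem~3.3.1]{Sz}, so $q_n>0$ on $O$. For $0\le N\le M$ let
$\mathcal P_N$ be the space of real polynomials of degree less than $N$
with the parity of $N-1$. Its reproducing kernel is
\[
 H_N(t,t')=\sum_{\substack{0\le n<N\\ n\equiv N-1\ (\mathrm{mod}\ 2)}}
                       q_n(t)q_n(t').
\]
Thus $\mathcal P_0=\{0\}$ and $H_0=0$, while $H_N>0$ on $O\times O$ for
$N\ge1$. For $\mu\in\R^O$ put
\[
 H_N\mu=\sum_{t'\in O}H_N(\cdot,t')\mu(t'),\qquad
 H_N[\mu]=\ipo\mu{H_N\mu}=\norm{H_N\mu}^2 .
\]
The polynomial $H_N\mu$ is the unique element of $\mathcal P_N$ satisfying
\begin{equation}\label{eq:reproduce}
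 \ip{H_N\mu}p=\ipo\mu p,\qquad p\in\mathcal P_N .
\end{equation}
We also write $H_N$ for the matrix indexed by $O$.

\section{Multiplication by the coordinate}\label{sec:lowering}

\subsection{Residuals and exterior operators}
Throughout this section $1\le N\le M$. Given $k\in W_X^J$ and $m\in\C^O$,
their \emph{residual} $e$ is the finitely supported sequence with
\[
 e=k\ \hbox{ on }I,\qquad
 e(t)=-m(t),\quad e(-t)=-\overline{m(t)}\quad(t\in O),
\]
and $e=0$ elsewhere. Then $Je=e$, and
\begin{equation}\label{eq:pairing}
 \tfrac12(e,f)=\ip kf-\Re\ipo mf\qquad\hbox{whenever }Jf=f .
\end{equation}
We call $(k,m)$ \emph{stationary for $X$} if $(e,f)=0$ for every
$f\in W_X^+$.

Define matrices indexed by $O$ as follows:
\[
 C(t,t')=\sum_{j=1}^Ne^{i\xi_j(t-t')},\qquad
 V(t,t')=\begin{cases}C(t,t'),&t<t',\\ N/2,&t=t',\\ 0,&t>t'.\end{cases}
\]
Thus $C=V+V^*$. Write $t$ also for the diagonal matrix of the coordinate,
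and put
\[
 B=tV^*-V^*t+(V^*)^2 .
\]
A subscript $0$ refers to the fully collided configuration
$X=(0,\dots,0)$ with the same $N$. The commutator in $B$ has entries
$(t-t')V^*(t,t')$, which vanish unless $t>t'$. Consequently
\begin{equation}\label{eq:dominate}
 |C|\le C_0,\qquad|V|\le V_0,\qquad|B|\le B_0 .
\end{equation}
For $\gamma\in\R$ and $z=t-i\gamma$, direct multiplication gives
\begin{equation}\label{eq:factor}
 (z+V^*)(z-V^*)=z^2-B .
\end{equation}

\subsection{The lowering identity}

\begin{lemma}[Lowering a stationary pair]\label{lem:lower}
Let $(k,m)$ be stationary for $X$, and put $\widetilde m=(t+V)m$. There is
$\widetilde k$ with $i\widetilde k\in W_X^J$ such that
\begin{align}
 \widetilde k&=(t-V^*)k-Cm&&\hbox{on }O,\label{eq:lowerext}\\
 \ip{i\widetilde k}f&=\Re\ipo{i\widetilde m}f
                  &&\hbox{for all }f\in W_X^J.\label{eq:lowerrep}
\end{align}
\end{lemma}
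\begin{proof}
Put $\Sigma_\xi f(t)=\frac12\bigl(f(t+1)+e^{i\xi}f(t)\bigr)$. We use two
elementary facts. First, for any sequence $f$ and any $t_0\in\Lambda$,
\begin{equation}\label{eq:sum}
 F(t)=\tfrac12f(t)+\sum_{t_0\le t'<t}e^{i\xi(t-t')}f(t')
 \quad\hbox{satisfies}\quad\nabla_\xi F=\Sigma_\xi f\quad(t\ge t_0).
\end{equation}
Second, let $\xi$ be a site of $X$, let $f\in W_X$, and let $F$ solve
$\nabla_\xi F=\Sigma_\xi f$ on $\Lambda$. Then $F$ is annihilated by
$\nabla_\xi\nabla_{\xi_1}\cdots\nabla_{\xi_N}$, so $F\in W_X^+$. More
precisely, if $r=r(\xi)$ and $f$ contains the term
$c\,t^{r-1}e^{i\xi t}$, comparison of leading coefficients gives
\begin{equation}\label{eq:top}
 F-\frac cr\,t^re^{i\xi t}\in W_X .
\end{equation}

\emph{The new residual.}
Let $e$ be the residual of $(k,m)$, and define
\[
 y_j(t)=\tfrac12e(t)+\sum_{t'>t}e^{i\xi_j(t-t')}e(t'),\qquad
 \widetilde e=te+\sum_{j=1}^Ny_j .
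\]
Since $\sum_{t'}e^{-i\xi_jt'}e(t')=0$, we also have
\[
 y_j(t)=\tfrac12\sum_{t'}\sgn(t'-t)\,e^{i\xi_j(t-t')}e(t').
\]
This formula gives $Jy_j=-y_j$. The first formula shows that $y_j=0$ to
the right of $O$; hence $y_j$ is supported in $I\cup O\cup(-O)$. It also
gives $\nabla_{\xi_j}y_j=-\Sigma_{\xi_j}e$. Since $J(te)=-te$, we conclude
that
\[
 J\widetilde e=-\widetilde e,\qquad
 \supp\widetilde e\subset I\cup O\cup(-O),\qquad
 \widetilde e=-\widetilde m\ \hbox{ on }O .
\]

\emph{Orthogonality.}
Let $f\in W_X$. Interchanging the sums gives $(y_j,f)=(e,F)$, where $F$ is
given by \eqref{eq:sum} with $\xi=\xi_j$ and $t_0=-\max O$. For $t\ge t_0$
this sequence agrees with an element of $W_X^+$. Thus $(y_j,f)=0$ by
stationarity. Also $(te,f)=(e,tf)=0$. Hence
\begin{equation}\label{eq:neworth}
 (\widetilde e,f)=0,\qquad f\in W_X .
\end{equation}

\emph{Cancellation on the window.}
Let $y_j^\circ$ be the solution of
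$\nabla_{\xi_j}y_j^\circ=-\Sigma_{\xi_j}k$ on $\Lambda$ which agrees with
$y_j$ at $\max I$. Since $e=k$ on $I$, we have $y_j^\circ=y_j$ on $I$. Put
\[
 \widetilde k=tk+\sum_{j=1}^Ny_j^\circ ,
\]
so that $\widetilde k=\widetilde e$ on $I$. Suppose that $k$ contains the
term $c\,t^{r-1}e^{i\xi t}$ at a site of multiplicity $r$. Then $tk$
contains $c\,t^re^{i\xi t}$. By \eqref{eq:top}, each of the $r$ copies of
$\xi$ contributes $-(c/r)t^re^{i\xi t}$ to the sum. These terms cancel, so
$\widetilde k\in W_X$. The relation $J\widetilde k=-\widetilde k$ holds on
$I$, hence everywhere. Therefore $i\widetilde k\in W_X^J$, and
$i\widetilde e$ is the residual of $(i\widetilde k,i\widetilde m)$. Now
\eqref{eq:pairing} and \eqref{eq:neworth} give \eqref{eq:lowerrep}.

\emph{Values on the exterior.}
The difference $d_j=y_j^\circ-y_j$ vanishes on $I$ and satisfies
$\nabla_{\xi_j}d_j=-\Sigma_{\xi_j}(k-e)$. Here $k-e$ is zero on $I$ and
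equals $k+m$ on $O$. Formula \eqref{eq:sum} with $t_0=\max I$ gives
$\sum_jd_j=-V^*(k+m)$ on $O$. Since $\sum_jy_j=-Vm$ on $O$, we obtain
$\widetilde k=tk-Vm-V^*(k+m)$ there. This is \eqref{eq:lowerext}.
\end{proof}

\subsection{The fully collided configuration}

\begin{proposition}[An identity between consecutive kernels]\label{prop:collision}
As matrices indexed by $O$,
\begin{equation}\label{eq:collision}
 H_{N-1}(t+V_0)=(t-V_0^*)H_N-C_0 .
\end{equation}
In particular $0\le H_{N-1}\le H_N$.
\end{proposition}
\begin{proof}
Let $X=(0,\dots,0)$. Then $W_X$ and $W_X^+$ consist of the polynomials of
degree at most $N-1$ and at most $N$. Given $\mu\in\R^O$, put
\[
 h=H_N\mu,\qquad k=i^{N-1}h\in W_X^J,\qquad m=i^{N-1}\mu .
\]
The residual of $(k,m)$ is $i^{N-1}$ times a real sequence with the parity
of $N-1$. It is orthogonal to every polynomial of the opposite parity, and
to $\mathcal P_N$ by \eqref{eq:reproduce}. Thus $(k,m)$ is stationary.

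For this configuration the construction in Lemma~\ref{lem:lower} has real
coefficients. It gives $\widetilde k=i^{N-1}\widetilde h$, where
$\widetilde h$ is a real polynomial of degree less than $N$. Since
$J\widetilde k=-\widetilde k$, this polynomial has the parity of $N$.
Therefore $\widetilde h\in\mathcal P_{N-1}$. Taking $f=i^Np$ in
\eqref{eq:lowerrep}, with $p\in\mathcal P_{N-1}$, identifies it as
$\widetilde h=H_{N-1}(t+V_0)\mu$. Now \eqref{eq:lowerext} is
\eqref{eq:collision} applied to $\mu$.

The matrices $H_{N-1},H_N,V_0,C_0$ have nonnegative entries. Hence
\eqref{eq:collision} gives $t'H_{N-1}(t,t')\le tH_N(t,t')$. This proves
the last assertion for $t\le t'$, and symmetry proves it for $t>t'$.
\end{proof}

For a general configuration parity does not remove a site. We shall remove
one by shifting the coordinate by an imaginary constant. The next estimate
shows that such a shift causes no loss.

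\begin{corollary}[The shifted comparison]\label{cor:shift}
Let $\mu\ge0$ on $O$ and $\gamma\in\R$. Put
\[
 h=H_N\mu,\qquad\rho(t)=\sqrt{t^2+\gamma^2},\qquad\nu=(\rho+V_0)\mu .
\]
Then
\begin{equation}\label{eq:shift}
 H_{N-1}[\nu]+\ipo\nu{C_0\mu}\le\ipo\mu{(\rho^2-B_0)h}.
\end{equation}
\end{corollary}
\begin{proof}
Put $\widetilde\mu=(t+V_0)\mu$ and $\widetilde h=H_{N-1}\widetilde\mu$.
By \eqref{eq:collision},
\begin{equation}\label{eq:htilde}
 \widetilde h+C_0\mu=(t-V_0^*)h\le th\qquad\hbox{on }O .
\end{equation}
Pair the equality with $\widetilde\mu$ and use \eqref{eq:factor}. This gives
\begin{equation}\label{eq:unshifted}
 H_{N-1}[\widetilde\mu]+\ipo{\widetilde\mu}{C_0\mu}
   =\ipo\mu{(t^2-B_0)h}.
\end{equation}
Write $\rho=t+\eta$, so that $\eta\ge0$ and $\nu=\widetilde\mu+\eta\mu$.
The left side of \eqref{eq:shift} exceeds that of \eqref{eq:unshifted} by
\[
 \ipo{\eta\mu}{2\widetilde h+C_0\mu}+H_{N-1}[\eta\mu].
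\]
By \eqref{eq:htilde} the first term is at most $\ipo\mu{2t\eta h}$.
The inequalities $0\le H_{N-1}\le H_N$ and
$2\eta(t)\eta(t')\le\eta(t)^2+\eta(t')^2$ bound the second by
$\ipo\mu{\eta^2h}$. Since $2t\eta+\eta^2=\rho^2-t^2$, the result follows.
\end{proof}

\section{The extremal configuration}\label{sec:extremal}

We maximize over the sites, the sum and an exterior weight at the same
time. Variation of the sites gives a stationary pair. Variation of the
weight gives a pointwise bound for the extremal sum on all of $O$, which
controls the terms containing $V^*$.

\begin{theorem}[Collision is extremal on the real form]\label{thm:real}
Let $0\le N\le M$ and $X\in\R^N$. For every $f\in W_X^J$ and every
$\mu\ge0$ on $O$,
\begin{equation}\label{eq:real}
 \ipo\mu{|f|}\le H_N[\mu]^{1/2}\norm f .
\end{equation}
\end{theorem}
\begin{proof}
We use induction on $N$, with $M$ and $O$ fixed. The case $N=0$ is trivial.
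Let $N\ge1$, assume the theorem for $N-1$, and put
\[
 R=\max\frac{\ipo\mu{|f|}^2}{H_N[\mu]\,\norm f^2}.
\]
The maximum is over all $X\in\R^N$, all nonzero $f\in W_X^J$ and all nonzero
$\mu\ge0$. It exists by homogeneity and Lemma~\ref{lem:compact}, because
$H_N[\mu]>0$. Suppose that $R>1$.

Let $(X,k,\mu)$ be a maximizer, scaled so that $\norm k^2=RH_N[\mu]$.
For every configuration $Y\in\R^N$, every $f\in W_Y^J$ and every
$\mu'\ge0$, the definition of $R$ gives
\begin{equation}\label{eq:variational}
 \norm f^2+RH_N[\mu']-2\ipo{\mu'}{|f|}\ge0 ,
\end{equation}
with equality at $(f,\mu')=(k,\mu)$.

\emph{Variation of the weight.}
Put $h=H_N\mu$, which is positive on $O$. Take $f=k$ in
\eqref{eq:variational} and vary one entry of $\mu'$. It can always be
increased, and it can be decreased if it is positive. Hence
\begin{equation}\label{eq:kkt}
 |k|\le Rh\quad\hbox{on }O,\qquad|k|=Rh\quad\hbox{on }\supp\mu .
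\end{equation}
Define $m=\mu k/|k|$ on $\supp\mu$ and $m=0$ on the rest of $O$. Then
$|m|=\mu$.

\emph{Variation of the sites.}
Every top coefficient of $k$ is nonzero. Otherwise $k$ would belong to a
configuration with $N-1$ entries. The induction hypothesis and
Proposition~\ref{prop:collision} would then give
$RH_N[\mu]\le H_{N-1}[\mu]\le H_N[\mu]$, contrary to $R>1$.

By \eqref{eq:variational}, the sequence $k$ minimizes
$\norm f^2-2\Re\ipo mf$ over the union of all the spaces $W_Y^J$,
$Y\in\R^N$. Let $e$ be the residual of $(k,m)$. By \eqref{eq:pairing},
$(e,\dot f)=0$ for the derivative $\dot f$ of every differentiable curve
through $k$ in this union. Straight lines in $W_X^J$ give $(e,f)=0$ for
$f\in W_X^J$, and hence for $f\in W_X$.

Let $k_\xi$ be the part of $k$ belonging to a site $\xi$. Moving all copies
of $\xi$ together gives the curve
$k+(e^{i\varepsilon t}-1)k_\xi$, $\varepsilon\in\R$. Therefore
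$(e,itk_\xi)=0$. Modulo $W_X$, the sequence $itk_\xi$ is a nonzero multiple
of $t^{r(\xi)}e^{i\xi t}$. Thus $(k,m)$ is stationary for $X$.

\emph{Removal of one site.}
Take $\widetilde k$ and $\widetilde m$ from Lemma~\ref{lem:lower}. The top
coefficients of $i\widetilde k$ and $k$ at $\xi_N$ are real, and the second
is nonzero. Hence there is $\gamma\in\R$ such that
\[
 f=i\widetilde k+\gamma k\in W_{X'}^J,\qquad X'=(\xi_1,\dots,\xi_{N-1}).
\]
Put $z=t-i\gamma$, $\rho=|z|$ and $\nu=(\rho+V_0)\mu$. Then
$i\widetilde m+\gamma m=i(z+V)m$, and $|(z+V)m|\le\nu$ by
\eqref{eq:dominate}. Equation \eqref{eq:lowerrep}, the relation $(e,f)=0$
and the induction hypothesis give
\[
 \norm f^2=\Re\ipo{i(z+V)m}f\le\ipo\nu{|f|}
          \le H_{N-1}[\nu]^{1/2}\norm f .
\]
Thus $\norm f\le H_{N-1}[\nu]^{1/2}$, and
\begin{equation}\label{eq:upper}
 \ipo\nu{|f|}\le H_{N-1}[\nu].
\end{equation}

\emph{Comparison with the collision.}
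By \eqref{eq:lowerext}, $f=i\bigl[(z-V^*)k-Cm\bigr]$ on $O$. Applying
$z+V^*$ and using \eqref{eq:factor} gives
\[
 z^2k=-i(z+V^*)f+Bk+(z+V^*)Cm\qquad\hbox{on }O .
\]
Take absolute values and use \eqref{eq:dominate} and \eqref{eq:kkt}. At
every point of $\supp\mu$ we obtain
\[
 R\rho^2h\le(\rho+V_0^*)|f|+RB_0h+(\rho+V_0^*)C_0\mu .
\]
Multiply by $\mu$ and sum over $O$. Together with \eqref{eq:upper} and
Corollary~\ref{cor:shift}, this yields
\begin{align*}
 R\,\ipo\mu{(\rho^2-B_0)h}
 &\le\ipo\nu{|f|}+\ipo\nu{C_0\mu}\\
 &\le H_{N-1}[\nu]+\ipo\nu{C_0\mu}
  \le\ipo\mu{(\rho^2-B_0)h}.
\end{align*}
The last quantity is positive, since $\ipo\nu{C_0\mu}>0$. Hence $R\le1$,
which is a contradiction.
\end{proof}

\begin{remark}[The role of the weight]
Even if only one exterior point is of interest, the maximum must be taken
over all weights. The first inequality in \eqref{eq:kkt} would otherwise
be unavailable. The induction hypothesis is also applied to $\nu$, which
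charges every point of $O$ up to $\max\supp\mu$.
\end{remark}

\section{Polynomial majorants and exact constants}\label{sec:majorants}

\subsection{Equally spaced samples}

\begin{theorem}[The majorant on a lattice]\label{thm:lattice}
Let $1\le N\le M$, $X\in\R^N$ and $f\in W_X$. There is a real polynomial
$p$ of degree less than $N$ with $\norm p\le\norm f$ such that, for every
$t\in\Lambda$ with $t>M/2$,
\begin{equation}\label{eq:lattice}
 |f(\pm t)|\le p(t),\qquad
 |f(t)|^2+|f(-t)|^2\le p(t)^2+p(-t)^2 .
\end{equation}
\end{theorem}
\begin{proof}
Fix $T$ and take $f_1,f_2$ from Lemma~\ref{lem:split}. The function
$H_N[\mu]-2\ipo\mu{|f_1|}$ attains its minimum on the cone $\mu\ge0$,
because all entries of $H_N$ are positive. For a minimizer put
$p_1=H_N\mu\in\mathcal P_N$. Increasing one entry of $\mu$ shows that
$p_1\ge|f_1|$ on $O$. Rescaling $\mu$ shows that
$H_N[\mu]=\ipo\mu{|f_1|}$. Theorem~\ref{thm:real} now gives
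\[
 \norm{p_1}^2=\ipo\mu{|f_1|}\le\norm{p_1}\norm{f_1},
\]
so $\norm{p_1}\le\norm{f_1}$. The same argument with $N-1$ gives
$p_2\in\mathcal P_{N-1}$ with $p_2\ge|f_2|$ on $O$ and
$\norm{p_2}\le\norm{f_2}$. If $N=1$, take $p_2=0$.

Put $p=p_1+p_2$. The two summands have opposite parities. Hence
\[
 \norm p^2=\norm{p_1}^2+\norm{p_2}^2\le\norm f^2,\qquad
 p(t)^2+p(-t)^2=2p_1(t)^2+2p_2(t)^2 .
\]
Lemma~\ref{lem:split} gives \eqref{eq:lattice} on $O$. As $T\to\infty$
these polynomials stay in a compact set, since $N\le M$. Any limit point
has the required properties.
\end{proof}

Sharpness will come from one observation. If $p$ is a polynomial of degree
less than $N$, then
\begin{equation}\label{eq:collide}
 g_\varepsilon(x)=p\Bigl(\frac{e^{i\varepsilon x}-1}{i\varepsilon}\Bigr)
\end{equation}
belongs to $\mathcal T_N$, with frequencies
$0,\varepsilon,\dots,(N-1)\varepsilon$. It tends to $p$ locally uniformly
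as $\varepsilon\to0$.

\begin{corollary}[Power sums on the unit circle]\label{cor:power}
Let $d\ge0$ and $1\le N\le M$ be integers. Let $\pi_0,\dots,\pi_{N-1}$ be
the first $N$ orthonormal polynomials for counting measure on
$\{d+1,\dots,d+M\}$. If $s_\ell=\sum_{j=1}^Nb_jz_j^\ell$, with $b_j\in\C$
and $|z_j|=1$, then
\[
 |s_0|^2\le\Bigl(\sum_{n=0}^{N-1}\pi_n(0)^2\Bigr)
               \sum_{\ell=d+1}^{d+M}|s_\ell|^2 .
\]
The constant is best possible for all $d$, $M$ and $N$.
\end{corollary}
\begin{proof}
The substitution $t=\ell-d-(M+1)/2$ maps the range of summation onto $I$.
It maps $\ell=0$ to a point $-t_*$ with $t_*>M/2$. By
Theorem~\ref{thm:lattice}, $|s_0|\le p(t_*)$. The reflected polynomial
$p(-t)$ has the same norm as $p$ and takes the value $p(t_*)$ at $\ell=0$.
Expand it in the $\pi_n$ and apply Cauchy--Schwarz. Equality holds for the
polynomial $\sum_n\pi_n(0)\pi_n$, which is a limit of power sums by
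\eqref{eq:collide}.
\end{proof}

\subsection{The interval}
Write $\norm\cdot_2$ for the norm of $L^2(-1,1)$ with Lebesgue measure.

\begin{theorem}[The majorant on an interval]\label{thm:interval}
For every $g\in\mathcal T_N$ there is a real polynomial $p$ of degree less
than $N$ with $\norm p_2\le\norm g_2$ such that, for every $x\ge1$,
\begin{equation}\label{eq:interval}
 |g(\pm x)|\le p(x),\qquad
 |g(x)|^2+|g(-x)|^2\le p(x)^2+p(-x)^2 .
\end{equation}
\end{theorem}
\begin{proof}
For $M\ge N$ apply Theorem~\ref{thm:lattice} to $f(t)=g(2t/M)$. This
sequence belongs to $W_X$ for $X=(2\lambda_j/M)_{j=1}^N$. In the variable
$x=2t/M$, the window consists of the midpoints $x_1,\dots,x_M$ of the
partition of $[-1,1]$ into $M$ equal intervals. We obtain real polynomials
$p_M$ of degree less than $N$ with
\[
 \frac2M\sum_{\ell=1}^Mp_M(x_\ell)^2\le\frac2M\sum_{\ell=1}^M|g(x_\ell)|^2 ,
\]
which satisfy \eqref{eq:interval} at the points $1+1/M,1+3/M,\dots$.

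The right side tends to $\norm g_2^2$. The Gram matrices of
$1,x,\dots,x^{N-1}$ for these sums converge to their positive definite Gram
matrix in $L^2(-1,1)$. Thus the coefficients of $p_M$ are bounded, and a
subsequence converges locally uniformly to a polynomial $p$ with
$\norm p_2\le\norm g_2$. Every $x\ge1$ is a limit of the exterior grid
points, so \eqref{eq:interval} passes to the limit.
\end{proof}

\begin{corollary}[Exact extrapolation constants]\label{cor:exact}
Let $N\ge1$.
\begin{enumerate}
\item The equality \eqref{eq:question} holds for every $x\ge1$.
\item Let $0<q\le\infty$ and let $\sigma$ be a positive Borel measure on
$[1,\infty)$. The supremum of $\norm g_{L^q(\sigma)}/\norm g_2$ over nonzero
$g\in\mathcal T_N$ equals its supremum over nonzero polynomials of degree
less than $N$.
\item The same equality holds for $q=2$ and every positive Borel measure on
$\R\setminus(-1,1)$ which is invariant under $x\mapsto-x$.
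\end{enumerate}
In each case the supremum is approached as all frequencies tend to zero.
\end{corollary}
\begin{proof}
The upper bounds in (2) and (3) follow from the first and second
inequalities in \eqref{eq:interval}. The lower bounds follow from
\eqref{eq:collide}, because $\norm{g_\varepsilon}_2\to\norm p_2$ and
$\norm\cdot_{L^q(\sigma)}$ is lower semicontinuous under pointwise
convergence. For (1), take $\sigma=\delta_x$ in (2). The polynomials
$(n+\frac12)^{1/2}P_n$ are orthonormal in $L^2(-1,1)$, so Cauchy--Schwarz
identifies the square of the polynomial supremum with the right side of
\eqref{eq:question}.
\end{proof}

\begin{remark}[An elementary form of the bound]
Laplace's integral gives $0<P_n(x)\le(x+\sqrt{x^2-1})^n$ for $x\ge1$.
Since $\sum_{n<N}(2n+1)=N^2$, Corollary~\ref{cor:exact} implies
\[
 |g(\pm x)|\le\frac N{\sqrt2}\,e^{(N-1)\arcosh x}\,\norm g_2,
 \qquad g\in\mathcal T_N,\quad x\ge1 .
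\]
The case $x=1$ is the endpoint inequality conjectured in \cite{Erd}, for
real frequencies.
\end{remark}

\end{document}
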